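\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A Lyapunov function for transonic shocks]{A Lyapunov Function for Transonic Shocks of the One-Dimensional Euler-Poisson Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luo, Rauch, Xie and Xin that a steady transonic shock of the one-dimensional Euler-Poisson equations is exponentially stable when the electric field at the shock is not too negative. Adding a suitable multiple of the field to each Riemann invariant removes the field from the linearized subsonic equations. A weighted $L^2$ norm then satisfies a strict dissipation inequality, and the nonlinear theorem follows by applying this inequality to time derivatives. No spectral or compactness argument is needed. The proof also identifies the exact threshold for the field, below which the shock is linearly unstable.
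\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Euler-Poisson equations
\begin{equation}\label{EP}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p(\rho))_x=\rho E,\qquad E_x=\rho-b(x)
\end{equation}
describe electrons of density $\rho$ and velocity $u$ moving in their electric field $E$ against a fixed background charge $b>0$; see \cite{MRS}. The pressure is smooth for $\rho>0$, with $p(0)=p'(0)=0$, $p'>0$ and $p''\ge0$ for $\rho>0$. We write $c=\sqrt{p'(\rho)}$ for the sound speed. The function $b$ is smooth, except in Theorem \ref{structural}. We work on $0\le x\le L$ with the boundary conditions
\begin{equation}\label{BC}
(\rho,u,E)(t,0)=(\rho_l,J/\rho_l,E_l),\qquad \rho(t,L)=\rho_r,
\end{equation}
where $J>0$ is a constant.

Luo, Rauch, Xie and Xin \cite{LRXX} proved that steady transonic shocks of this problem are dynamically stable. Our aim is a simpler proof of their theorem, which is contained in Theorem \ref{main} below. Local versions of their structural stability result and their examples of instability come out of the same construction in a few lines.

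A steady flow has $\rho u=J$ and solves
\begin{equation}\label{steady}
\big(p(\rho)+J^2/\rho\big)_x=\rho E,\qquad E_x=\rho-b .
\end{equation}
A \emph{steady transonic shock solution} $(\bar\rho,\bar u,\bar E)$ satisfies \eqref{BC} and consists of two solutions of \eqref{steady} with positive density. The first, marked by the subscript $-$, is supersonic ($\bar u>\bar c$) on $[0,x_0]$. The second, marked by $+$, is subsonic ($\bar u<\bar c$) on $[x_0,L]$. At the point $x_0\in(0,L)$ both $p(\bar\rho)+J^2/\bar\rho$ and $\bar E$ are continuous. Since $\rho^2p'(\rho)$ is increasing,
\[
d:=\bar\rho_+(x_0)-\bar\rho_-(x_0)>0 .
\]
We continue both branches slightly past $x_0$ as solutions of \eqref{steady}.

On the subsonic branch put $f=(\bar c^2-\bar u^2)/\bar\rho>0$, and let $\phi$ solve
\begin{equation}\label{phi}
(f\phi')'=\phi,\qquad \phi(L)=1,\quad \phi'(L)=0 .
\end{equation}
Lemma \ref{riccati} shows that $\phi>0$. Define
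\begin{equation}\label{defq}
q=-\frac{f\phi'}{\phi},\qquad \delta_*=\bar\rho_+(x_0)\,q(x_0),\qquad \gamma=\frac{\bar E(x_0)+\delta_*}{\bar\rho_+(x_0)} .
\end{equation}
The number $\delta_*$ is positive and depends only on the steady solution. All three results are governed by $\gamma$. The first concerns steady solutions.

\begin{thm}\label{structural}
Let a steady transonic shock solution with continuous background charge $b_0$ satisfy $\bar E(x_0)\neq-\delta_*$. There are $\epsilon_0,r,C>0$ such that, if $\|b-b_0\|_{C^0[0,L]}=\epsilon\le\epsilon_0$, then \eqref{BC}, \eqref{steady} has exactly one transonic shock solution with shock in $(x_0-r,x_0+r)$. This shock lies within $C\epsilon$ of $x_0$.
\end{thm}

For the evolution problem we prescribe
\begin{equation}\label{data}
(\rho,u)(0,x)=\begin{cases}(\rho_{0-},u_{0-})(x),&x<\tilde x_0,\\ (\rho_{0+},u_{0+})(x),&x>\tilde x_0,\end{cases}
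\qquad E(0,x)=E_l+\int_0^x\big(\rho(0,\cdot)-b\big).
\end{equation}

\begin{defn}
A \emph{piecewise smooth entropy solution} is a solution of \eqref{EP} that is $C^1$ up to the boundary on each side of a $C^1$ curve $x=s(t)\in(0,L)$, and that satisfies on this curve the Rankine-Hugoniot conditions
\begin{equation}\label{RH}
[\rho u]=s'[\rho],\qquad [\rho u^2+p]=s'[\rho u],\qquad [E]=0
\end{equation}
and the Lax inequalities $(u-c)_->s'>(u-c)_+$, $(u+c)_+>s'$. Here $[\,\cdot\,]$ is the right limit minus the left limit.
\end{defn}

The data are \emph{compatible to order $l$} if the derivatives at $t=0$, computed from the equations and from $s'=[\rho u]/[\rho]$, satisfy \eqref{BC} and \eqref{RH} differentiated $j$ times in $t$, for $0\le j\le l$. The main theorem is the following.

\begin{thm}\label{main}
Let $k\ge2$, and let a steady transonic shock solution satisfy
\begin{equation}\label{cond}
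\bar E(x_0)>-\delta_* .
\end{equation}
There are positive constants $\ep_0,C,\lambda,T_0$ with the following property. Suppose that the data \eqref{data} are $C^{k+1}$ up to the boundary on each side of $\tilde x_0$, are compatible to order $k+1$, and satisfy
\begin{multline*}
|\tilde x_0-x_0|+\|(\rho_{0-}-\bar\rho_-,u_{0-}-\bar u_-)\|_{H^k(0,\tilde x_0)}\\
+\|(\rho_{0+}-\bar\rho_+,u_{0+}-\bar u_+)\|_{H^k(\tilde x_0,L)}\le\ep\le\ep_0 .
\end{multline*}
Then \eqref{EP}, \eqref{BC}, \eqref{data} has a unique piecewise smooth entropy solution for all $t\ge0$, with $s(0)=\tilde x_0$. For $t\ge T_0$ it equals $(\bar\rho_-,\bar u_-,\bar E_-)$ on $0\le x<s(t)$. For all $t\ge0$,
\begin{multline}\label{decay}
\|(\rho-\bar\rho_+,u-\bar u_+)(t)\|_{H^k(s(t),L)}+\|(E-\bar E_+)(t)\|_{H^{k+1}(s(t),L)}\\
+\sum_{j=0}^k\big|\partial_t^j(s(t)-x_0)\big|\le C\ep e^{-\lambda t}.
\end{multline}
\end{thm}

The constant in \eqref{cond} cannot be improved at the linear level.

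\begin{thm}\label{unstable}
If $\bar E(x_0)<-\delta_*$, the linearized problem has an exponentially growing solution. For every $C>0$ there is such a steady solution with $\bar E(x_0)<-C$.
\end{thm}

\begin{rmk}
Theorem 2 of \cite{LRXX} takes $k\ge15$ and data that are small in $H^{k+2}$. It gives decay of $(\rho,u)$ in $W^{k-7,\infty}$, of $E$ in $W^{k-6,\infty}$, and of $k-6$ derivatives of $s$. These conclusions follow from Theorem \ref{main}, because $H^{k+2}\subset C^{k+1}$ and $H^k\subset W^{k-1,\infty}$. The assumption made there that $b$ lies below the sonic density is not needed.
\end{rmk}

\begin{rmk}
The hypothesis in \cite{LRXX} is $\bar E(x_0)>-\delta$, with an unspecified $\delta>0$ chosen so that the form
\[
\frac{\bar E(x_0)}{\bar\rho_+(x_0)}\,Y(x_0)^2+\int_{x_0}^L\big(fY'^2+Y^2\big)\,dx
\]
is positive definite. By Lemma \ref{riccati}, this form is positive definite exactly when \eqref{cond} holds. So \eqref{cond} covers every case treated there.
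\end{rmk}

\begin{rmk}
Theorem \ref{structural} includes the case $\bar E(x_0)>0$ of \cite[Theorem 1]{LRXX} as regards shocks near $x_0$. That paper also discusses the exclusion of distant shocks, which we do not revisit.
\end{rmk}

Steady transonic solutions of \eqref{EP} were constructed in \cite{AMPS,Gamba,LuoXin}, and stability for short times was studied in \cite{Rosini}. The global proof in \cite{LRXX} starts from an energy that is dissipated only at the boundary. Linear decay is deduced from an observability estimate of Rauch-Taylor type \cite{RT}, a compactness argument for the spectrum of the solution operator, and the exclusion of eigenvalues on the unit circle. The nonlinear step uses a modified unknown at top order, two levels of norms, and a comparison with linear solutions on successive time intervals. More recently, Qu and Wang \cite{QW} treated time-periodic boundary data in $C^1$. They assume a positive field at the shock, weak electrostatic coupling and a restricted inflow Mach number, so their result does not contain that of \cite{LRXX}.

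For the related problem of nozzle flow, stability goes back to Liu \cite{Liu}, and the method of \cite{LRXX} was applied in \cite{RXX}. Ohnawa and Suzuki \cite{OS} avoid the spectral argument for nozzles, with $H^2$ data, by combining energy estimates with characteristics.

Our proof rests on one differential inequality. What obstructs a direct estimate in the subsonic region is the electric field, which acts as the mass term of a Klein-Gordon equation. We add to each Riemann invariant a multiple of the field, with a coefficient built from $q$. This removes the mass term and keeps the system diagonal. Tilting the natural energy by a small exponential weight then gives a strict Lyapunov function. Because the system is diagonal and of first order, the same function works for the nonlinear problem without loss of derivatives.

Several ingredients are borrowed. The potential $Y=E-\bar E$ and the untilted energy come from \cite{LRXX}. Completing a square with a solution of a Riccati equation is Legendre's device from the calculus of variations \cite[Chapter 5]{GF}. The tilt is a differential form of the sideways energy estimate of \cite{RT}. Exponentially weighted diagonal Lyapunov functions, applied to a solution and its derivatives, are standard in boundary control \cite{CAB,BC}. Bastin, Coron, Hayat and Shang \cite{BCHS} used them for a shock stabilized by feedback. What we add is the change of unknown \eqref{defz}, which makes this method apply to \eqref{EP} under the sole condition \eqref{cond}. Like \cite{LRXX}, we quote the classical local existence theorem \cite{LY}.

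Section \ref{sec2} treats the function $q$ and Theorem \ref{structural}. Theorem \ref{main} is proved in Section \ref{sec3}, which uses only Lemma \ref{riccati} from Section \ref{sec2}. Theorem \ref{unstable} is proved in Section \ref{sec4}.

\section{The Shock Position and the Exit Density}\label{sec2}

\begin{lem}\label{riccati}
On $[x_0,L]$ one has $\phi>0$ and
\begin{equation}\label{ric}
q'=q^2/f-1,\qquad q(L)=0 .
\end{equation}
Moreover $0<q(x_0)\le L-x_0$, and $q(x_0)$ is the minimum of $\int_{x_0}^L(fY'^2+Y^2)$ over $Y\in H^1$ with $Y(x_0)=1$.
\end{lem}

\begin{proof}
By \eqref{phi}, $-f\phi\phi'(x)=\int_x^L(f\phi'^2+\phi^2)>0$ for $x<L$. Hence $\phi$ does not vanish, and $q>0$ for $x<L$. Differentiating $q$ gives \eqref{ric}, and $q'\ge-1$ gives the upper bound. For the last claim, integrate
\[
fY'^2+Y^2=f\,(Y'+qY/f)^2-(qY^2)'
\]
and note that the square vanishes for $Y=\phi/\phi(x_0)$.
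\end{proof}

\begin{proof}[Proof of Theorem \ref{structural}]
Take $(s,b)$ near $(x_0,b_0)$ in $\mathbb R\times C^0[0,L]$. Solve \eqref{steady} from $0$ to $s$, jump to the subsonic state with the same $p+J^2/\rho$ and $E$, and continue to $L$. By the dependence of solutions of ordinary differential equations on parameters, the exit density $R(s,b)$ is a $C^1$ function. We must solve $R(s,b)=\rho_r$.

Let $Y=\partial_sE_+$ at $(x_0,b_0)$. Then $Y'=\partial_s\rho_+$ and $(fY')'=Y$. Differentiating the two jump conditions in $s$ gives $Y=-d$ and $\bar\rho_+fY'=-d\bar E$ at $x_0$. The Wronskian $f(Y'\phi-Y\phi')$ is constant, and comparing its values at $L$ and $x_0$ yields
\[
f(L)\,\partial_sR(x_0,b_0)=-d\,\gamma\,\phi(x_0)\neq0 .
\]
The implicit function theorem completes the proof.
\end{proof}

Thus \eqref{cond} says that the exit density has negative derivative with respect to the shock position.

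\section{Dynamical Stability}\label{sec3}

Throughout this section $\gamma>0$. Constants depend only on $k$, $p$, $b$ and the steady solution.

\subsection{Reduction to a Diagonal System}

For a piecewise smooth entropy solution, $E=E_l+\int_0^x(\rho-b)$. Conservation of mass and the first condition in \eqref{RH} then give $E_t=J-\rho u$. Put
\[
\lambda_{1,2}=u\mp c,\qquad r_{1,2}=u\mp\int_1^\rho\frac{c(\varrho)}{\varrho}\,d\varrho,
\]
where the upper sign always goes with the index $1$. On each side of the shock,
\begin{equation}\label{three}
(\partial_t+\lambda_i\partial_x)r_i=E\quad(i=1,2),\qquad E_t+uE_x=J-ub .
\end{equation}
Conversely, consider a solution of \eqref{three}, \eqref{BC}, \eqref{data}, \eqref{RH} near the steady one. The function $E_l+\int_0^x(\rho-b)$ solves the same transport problem as $E$. Particle paths enter at $x=0$ and cross the shock transversally, so the two functions coincide. The two formulations are therefore equivalent. The same computation on Taylor coefficients at $t=0$ shows that they have the same compatibility conditions.

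Let $h'=c^2/\rho$. On each side, denote by $n$, $v$, $Y$, $m$, $\beta$, $w_i$ the deviations of
\[
\rho,\quad u,\quad E,\quad \rho u,\quad \tfrac12u^2+h(\rho),\quad r_i
\]
from their values on the corresponding steady branch at the same $x$. They satisfy exactly
\begin{equation}\label{dev}
n_t+m_x=0,\qquad v_t+\beta_x=Y,\qquad Y_t=-m,\qquad Y_x=n .
\end{equation}
Consequently
\[
(\partial_t+\lambda_i\partial_x)w_i=Y-(\lambda_i-\bar\lambda_i)\bar r_i',\qquad (\partial_t+\lambda_i\partial_x)Y=\lambda_in-m .
\]
Neither right side contains a derivative of the unknowns. So we may add any multiple of $Y$ to $w_i$ and keep the diagonal form. On the subsonic side set $\zeta=\bar c/\bar\rho$, $a=\bar u/\bar\rho$, and
\begin{equation}\label{defz}
z_i=\zeta^{-1/2}\big(\bar\lambda_iw_i+qY\big),\qquad i=1,2 .
\end{equation}
Our unknowns are $\s=s-x_0$ and
\[
V=(w_1,w_2,Y)\ \text{ for }x<s(t),\qquad V=(z_1,z_2,Y)\ \text{ for }x>s(t).
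\]
Since $\bar\lambda_i\neq0$, for each $x$ the vector $V$ is a smooth coordinate for $(\rho,u,E)$ near the steady state. On each side it satisfies
\begin{equation}\label{diagsys}
V_t+\diag(\lambda_1,\lambda_2,u)V_x=H(x,V),
\end{equation}
with $H$ smooth and $H(x,0)=0$. Let $B(x)=\partial_VH(x,0)$. We write $V^\pm$ for the traces of $V$ at the shock.

\begin{lem}\label{form}
On the subsonic side,
\begin{equation}\label{B}
(BV)_1=\bar\lambda_1\kappa z_2,\qquad (BV)_2=\bar\lambda_2\kappa z_1,\qquad\text{where }\ \kappa=\frac qf-\frac{\zeta'}{2\zeta}.
\end{equation}
The conditions \eqref{BC} become
\begin{equation}\label{ends}
V(t,0)=0,\qquad z_1(t,L)=-\nu z_2(t,L),\qquad\text{where }\ \nu=\frac{\bar c-\bar u}{\bar c+\bar u}(L)\in(0,1).
\end{equation}
Put $M=\frac12\zeta^{-1/2}(z_2^+-z_1^+)$ and $\Psi=\frac12\zeta^{1/2}(z_1^++z_2^+)$, with coefficients evaluated at $x_0+$ here and below. Then \eqref{RH} becomes
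\begin{equation}\label{shock}
\begin{gathered}
M-d\s'=g_1,\qquad \Psi+aM+\gamma d\s=g_2,\qquad Y^++d\s=g_3,\\
g=PV^-+G .
\end{gathered}
\end{equation}
Here $P$ is a constant matrix, and $G=G(V^-,V^+,\s,\s')$ is smooth and vanishes to second order at the origin.
\end{lem}

\begin{proof}
The equation for $z_i$ is a linear combination of the equations \eqref{dev}, so its linear part can be computed from their linearizations. To first order, with $\psi=\beta+qY$,
\[
w_{1,2}=v\mp\zeta n,\qquad \beta=am+fn,\qquad \bar\lambda_{1,2}w_{1,2}=\beta\mp\zeta m .
\]
Hence $\xi_i:=\zeta^{1/2}z_i$ is given by $\xi_{1,2}=\psi\mp\zeta m$. Use \eqref{dev}, then \eqref{ric}, and then the identity $a+f/\bar\lambda_{1,2}=\mp\zeta$:
\begin{align*}
\bar\lambda_i^{-1}\partial_t\xi_i+\psi_x\mp\zeta m_x
&=(1+q')Y+qn-qm/\bar\lambda_i\\
&=\frac qf\Big(qY+\beta-am-\frac{f}{\bar\lambda_i}m\Big)=\frac qf\,\xi_{3-i}.
\end{align*}
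Adding $\mp\zeta'm=\frac{\zeta'}{2\zeta}(\xi_i-\xi_{3-i})$ to both sides gives
\[
\bar\lambda_i^{-1}\partial_t\xi_i+\partial_x\xi_i=\frac{\zeta'}{2\zeta}\xi_i+\kappa\xi_{3-i}.
\]
This is \eqref{B}.

At $x=L$, the condition $\rho=\rho_r$ means $w_1=w_2$. Since $q(L)=0$, this gives \eqref{ends}.

At the shock, the steady jumps of $\rho u^2+p$ and of $E$ at the point $x_0+\s$ are $d\bar E(x_0)\s+O(\s^2)$ and $d\s+O(\s^2)$, by \eqref{steady}. To first order, the deviation of $\rho u^2+p$ on the right is $\bar\rho(\beta+am)$. The product $s'[\rho u]$ is quadratic. So, up to quadratic terms and linear terms in $V^-$, the conditions \eqref{RH} read
\begin{equation}\label{linRH}
m=d\s',\qquad \beta+am+\frac{\bar E}{\bar\rho}\,d\s=0,\qquad Y+d\s=0 .
\end{equation}
Add $q$ times the third equation to the second. Since $\gamma=\bar E/\bar\rho+q$, and $M,\Psi$ are the linear parts of $m,\psi$, we obtain \eqref{shock}.
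\end{proof}

We now fix the shock. Let $I_-=[0,x_0]$ and $I_+=[x_0,L]$. Let $\chi$ be affine on each of them, with $\chi(0)=\chi(L)=0$ and $\chi(x_0)=1$. Substitute $x=y+\s(t)\chi(y)$, and keep the name $V$. Then \eqref{diagsys} becomes
\begin{equation}\label{flat}
V_t+\Lambda V_y=H(y+\s\chi,V),\qquad \Lambda=\frac{\diag(\lambda_1,\lambda_2,u)-\s'\chi\,\mathrm{Id}}{1+\s\chi'} .
\end{equation}
The diagonal matrix $\Lambda$ is a smooth function of $(y,V,\s,\s')$ on each $I_\pm$. At the steady state it equals $\bar\Lambda(y)=\diag(\bar\lambda_1,\bar\lambda_2,\bar u)$. Thus
\begin{equation}\label{lin}
V_t+\bar\Lambda(y)V_y=B(y)V+F\qquad\text{on }I_\pm,
\end{equation}
where
\begin{equation}\label{F}
F=(\bar\Lambda-\Lambda)V_y+Q(y,V,\s)
\end{equation}
and $Q$ is smooth and vanishes to second order at $(V,\s)=0$.

\subsection{The Linear Estimate}

In this subsection $F$ and $G$ are arbitrary continuous functions. Let $\|\cdot\|$ be the $L^2$ norm over both intervals $I_\pm$. Let $|V|_\partial^2$ be the sum of $|V|^2$ at the four end points $0$, $x_0-$, $x_0+$, $L$. Put
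\[
\cD(V,\s)=\|V\|^2+|V|_\partial^2+\s^2+\s'^2 .
\]

\begin{prop}\label{linear}
There are a positive diagonal matrix $\mu(y)$, smooth on each $I_\pm$, and constants $\theta,C>0$ such that
\[
\cE(V,\s)=\int_0^L\mu V\cdot V\,dy+2\gamma d^2\s^2
\]
satisfies
\begin{equation}\label{key}
\frac{d}{dt}\cE(V,\s)+\theta\,\cD(V,\s)\le2\int_0^L\mu V\cdot F\,dy+C|G|^2
\end{equation}
for every $C^1$ solution of \eqref{lin}, \eqref{ends}, \eqref{shock}.
\end{prop}

\begin{proof}
\emph{Step 1: The subsonic waves and the shock.} Let $z=(z_1,z_2)$ and $K=1+2\max_{I_+}|\kappa|$. On $I_+$ define
\[
\omega(y)=\frac{1-\nu^2}{2(1+\nu^2)}\,e^{K(y-L)},\qquad \mu_1=\frac{1+\omega}{|\bar\lambda_1|},\qquad \mu_2=\frac{1-\omega}{\bar\lambda_2}.
\]
Then $\eta:=\omega(x_0)\le\omega<\frac12$. Multiply the equation for $z_i$ by $2\mu_iz_i$ and add. By \eqref{B} and $\bar\lambda_1<0<\bar\lambda_2$,
\begin{multline}\label{identity}
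\partial_t(\mu_1z_1^2+\mu_2z_2^2)+\partial_y\big(z_2^2-z_1^2-\omega|z|^2\big)\\
+\omega\big(K|z|^2+4\kappa z_1z_2\big)=2\sum_{i=1}^2\mu_iz_iF_i .
\end{multline}
The last term on the left is at least $\eta|z|^2$. At $y=L$, by \eqref{ends}, the flux $z_2^2-z_1^2-\omega|z|^2$ equals $\omega(L)|z|^2\ge\eta|z|^2$. At $y=x_0$ we have $z_2^2-z_1^2=4M\Psi$. So, by \eqref{shock}, the negative of the flux there is
\[
\eta|z^+|^2-4M\Psi=\eta|z^+|^2+4aM^2+\frac d{dt}\big(2\gamma d^2\s^2\big)+4\gamma d\s g_1-4Mg_2 .
\]
Since $\gamma\ne0$, the conditions \eqref{shock} also give
\begin{equation}\label{trace}
|\s|+|\s'|+|Y^+|\le C\big(|z^+|+|g|\big).
\end{equation}
Hence $|4\gamma d\s g_1-4Mg_2|\le\frac\eta2|z^+|^2+C|g|^2$. Integrating \eqref{identity} over $I_+$ and using \eqref{trace} once more, we find $\theta_1>0$ such that
\begin{multline}\label{step1}
\frac d{dt}\Big(\int_{I_+}(\mu_1z_1^2+\mu_2z_2^2)+2\gamma d^2\s^2\Big)\\
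+\theta_1\Big(\int_{I_+}|z|^2+|z(L)|^2+|V^+|^2+\s^2+\s'^2\Big)\\
\le2\sum_{i=1}^2\int_{I_+}\mu_iz_iF_i+C\big(|V^-|^2+|G|^2\big).
\end{multline}

\emph{Step 2: The components that move to the right.} Suppose that $U_t+D(y)U_y=B_0(y)U+F_0$ on $[y_0,y_1]$, with $D$ positive and diagonal. Put $\mu_0=e^{-K_0y}D^{-1}$, where $K_0=1+2\max|D^{-1}B_0|$. Multiplying by $2\mu_0U$ and integrating gives, for some $\theta_2>0$,
\begin{equation}\label{step2}
\frac d{dt}\int\mu_0U\cdot U+\theta_2\Big(\int|U|^2+|U(y_1)|^2\Big)\le C|U(y_0)|^2+2\int\mu_0U\cdot F_0 .
\end{equation}

First take $U=Y$ on $I_+$, where $F_0=F_3+O(|z|)$. Add a small multiple of \eqref{step2} to \eqref{step1}. The new terms $|Y^+|^2$ and $\int_{I_+}|Y||z|$ on the right are absorbed by the left side.

Next take $U=V$ on $I_-$, where $U(0)=0$ and $F_0=F$. Adding a large multiple of \eqref{step2} absorbs the term $C|V^-|^2$. The result is \eqref{key}.
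\end{proof}

\subsection{Uniform Nonlinear Estimates}

Now let $F$ and $G$ be the nonlinear terms of \eqref{F} and Lemma \ref{form}. Set
\[
N(t)=\sum_{i+j\le k}\|\partial_y^i\partial_t^jV(t)\|+\sum_{j\le k}|\s^{(j)}(t)| .
\]

\begin{prop}\label{apriori}
There are $\ep_1,C,\lambda>0$ such that every solution with $V\in C^{k+1}$, $\s\in C^{k+2}$ and $N\le\ep_1$ on $[0,T)$ satisfies $N(t)\le CN(0)e^{-\lambda t}$ on $[0,T)$.
\end{prop}

\begin{proof}
Let $\cE_k$ and $\cD_k$ be the sums over $0\le j\le k$ of $\cE(\partial_t^jV,\s^{(j)})$ and $\cD(\partial_t^jV,\s^{(j)})$. Since $\gamma>0$, the functional $\cE(V,\s)$ is comparable to $\|V\|^2+\s^2$. In particular $\cE_k\le C\cD_k$ and $\cE_k\le CN^2$.

\emph{Step 1: Products.} Assign the \emph{order} $i+j$ to $\partial_y^i\partial_t^jV$, and the order $\max(j-1,0)$ to $\s^{(j)}$. Since $H^1\subset L^\infty$, every quantity of order at most $k-1$ is bounded pointwise by $CN$.

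By the chain rule, $\partial^\alpha F$ and $\partial_t^jG$ are sums of products of at least two such quantities, with bounded coefficients. The orders in each product add up to at most $|\alpha|+1$ and $j$, respectively. Let $|\alpha|,j\le k$. Since $2k>k+1$, at most one factor has order $k$ or more. Order $k+1$ occurs only in the term $(\bar\Lambda-\Lambda)\partial^\alpha V_y$. Bounding all factors but the highest by $CN$, we obtain
\begin{align}
\|\partial^\alpha F\|&\le CN^2,&&|\alpha|\le k-1,\label{p1}\\
\|\partial_t^jF-(\bar\Lambda-\Lambda)\partial_y\partial_t^jV\|&\le CN\big(N+|\s^{(k+1)}|\big),&&j\le k,\label{p2}\\
|\partial_t^jG|&\le CN\cD_k^{1/2},&&j\le k.\label{p3}
\end{align}
In \eqref{p3} we used that $\partial_t^jG$ involves only time derivatives of $V^\pm$ and $\s$.

\emph{Step 2: Space derivatives.} By \eqref{lin}, $V_y=\bar\Lambda^{-1}(-V_t+BV+F)$. Differentiate this identity, use \eqref{p1}, and argue by induction on the number of $y$-derivatives. This gives $N\le C\cE_k^{1/2}+CN^2$. For small $\ep_1$, therefore,
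\begin{equation}\label{equiv}
N^2\le C\cE_k\le C\cD_k .
\end{equation}
In particular the right side of \eqref{p2} is at most $CN\cD_k^{1/2}$.

\emph{Step 3: Decay.} The coefficients of \eqref{lin}, \eqref{ends} and \eqref{shock} do not depend on $t$. So \eqref{key} applies to $(W,\s^{(j)})$, where $W=\partial_t^jV$, with sources $\partial_t^jF$ and $\partial_t^jG$. The matrices $\mu$ and $\bar\Lambda-\Lambda$ are diagonal, and $\|(\bar\Lambda-\Lambda)(t)\|_{C^1(I_\pm)}\le CN$. An integration by parts gives
\[
\Big|\int_0^L\mu W\cdot(\bar\Lambda-\Lambda)W_y\,dy\Big|\le CN\big(\|W\|^2+|W|_\partial^2\big)\le CN\cD_k .
\]
The remaining terms are bounded by \eqref{p2} and \eqref{p3}. Summing over $j\le k$,
\[
\cE_k'+\theta\cD_k\le CN\cD_k .
\]
For small $\ep_1$ this gives $\cE_k'\le-\frac\theta2\cD_k\le-2\lambda\cE_k$ with some $\lambda>0$. The proposition follows from \eqref{equiv}.
\end{proof}

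\subsection{Proof of Theorem \ref{main}}

We use the classical local theory in the following form.

\begin{prop}[Li and Yu \cite{LY}]\label{local}
Consider a strictly hyperbolic quasilinear system in diagonal form, with smooth coefficients, on both sides of an unknown curve $x=s(t)$ in $0<x<L$. Suppose that, near the data, the three boundaries are noncharacteristic, and that the boundary and jump conditions give $s'$ and the incoming components as smooth functions of $s$ and the outgoing components. Let $l\ge2$. Piecewise $C^l$ data, compatible to order $l$, have a piecewise $C^l$ solution with $s\in C^{l+1}$ for a short time. This time is bounded below in terms of the $C^l$ norm of the data, as long as their values and $s(0)$ stay in a compact set where the hypotheses hold. The solution is unique among piecewise $C^1$ solutions.
\end{prop}

\emph{Step 1: Local solution.} We apply Proposition \ref{local} to \eqref{three} with $l=k+1$. Only the hypothesis at the shock needs checking. The incoming components there are $w_2^+$ and $Y^+$. Set $\s$, $V^-$ and $w_1^+$ equal to zero in the linearization of \eqref{shock}. Then $Y^+=0$, so $z_1^+=0$ and $\Psi=\zeta M$. Thus $(\zeta+a)M=0$, and so $w_2^+=\s'=0$. By the implicit function theorem, the jump conditions can be solved as required. The same argument applies with $z_i$ in place of $w_i$.

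By \eqref{data} and $Y_x=n$, we have $\|V(0)\|_{H^k}+|\s(0)|\le C\ep$. The time derivatives at $t=0$ are computed recursively from \eqref{flat} and $\s'=[\rho u]/[\rho]$, whose right sides vanish at the steady state. Since $H^i(I_\pm)$ is an algebra for $i\ge1$, induction on $j\le k$ gives $\|\partial_t^jV(0)\|_{H^{k-j}}+|\s^{(j)}(0)|\le C\ep$. Hence $N(0)\le C\ep$.

\emph{Step 2: Continuation.} Let $[0,T)$ be the largest interval on which the $C^{k+1}$ solution exists and $N<\ep_1$. If $\ep_0$ is small, Proposition \ref{apriori} gives
\begin{equation}\label{final}
N(t)\le C\ep e^{-\lambda t}\le\ep_1/2\qquad\text{on }[0,T).
\end{equation}
Suppose that $T<\infty$. We recall why the $C^{k+1}$ norm then stays bounded. Let $l$ be $k$ and then $k+1$, so that all quantities of order less than $l$ are already bounded. Put $W=\partial_t^lV$. By \eqref{flat} and the formula for $\s'$, every quantity of order $l$ is $O(1+\|W(t)\|_\infty)$. As before, no term of the differentiated equation contains two such factors. So along characteristics
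\[
W_t+\Lambda W_y=O\big(1+\|W(t)\|_\infty\big).
\]
At each boundary, the incoming components of $W$ are bounded by a constant times one plus the outgoing ones. On a time interval shorter than the crossing times of $I_\pm$, the outgoing characteristics come directly from the initial line, so Gronwall's inequality bounds $W$. Finitely many such intervals cover $[0,T)$.

Proposition \ref{local} therefore extends the solution past $T$, and \eqref{final} keeps $N<\ep_1$ a little longer. This is a contradiction, so $T=\infty$.

The Lax inequalities hold for the steady shock, and hence for our solution when $\ep_1$ is small. Uniqueness follows from local uniqueness and continuity in $t$. Returning to the variable $x$ in \eqref{final}, and using $Y_x=n$ for the extra derivative of $E$, we obtain \eqref{decay}.

\emph{Step 3: The supersonic region.} On $I_-$ all entries of $\Lambda$ exceed some $c_0>0$. Also $|V_t+\Lambda V_y|\le C|V|$ and $V(t,0)=0$. Backward characteristics from the set $\{t\ge y/c_0\}$ stay in this set until they reach $y=0$. So the bounded function $S(y)=\sup_{t\ge y/c_0}|V(t,y)|$ satisfies $S(y)\le C\int_0^yS$, and therefore vanishes. Thus $V=0$ on $I_-$ for $t\ge T_0:=x_0/c_0$. The theorem is proved. \qed

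\section{Linear Instability below the Threshold}\label{sec4}

We prove Theorem \ref{unstable}, taking the upstream perturbation to be zero. Eliminate $m$, $n$ and $\s$ from the linearization of \eqref{dev} and from \eqref{linRH}. The result is the linearized problem of \cite{LRXX}:
\begin{gather*}
Y_{tt}/\bar\rho+aY_{xt}+(aY_t-fY_x)_x+Y=0\qquad(x_0<x<L),\\
fY_x=2aY_t+(\bar E/\bar\rho)Y\quad\text{at }x_0,\qquad Y_x=0\quad\text{at }L .
\end{gather*}
We look for $Y=e^{\tau t}Z(x)$. For $\tau\ge0$ let $Z$ solve
\[
(fZ'-\tau aZ)'=\tau aZ'+(1+\tau^2/\bar\rho)Z,\qquad Z(L)=1,\quad Z'(L)=0 .
\]
The function $(fZ'-\tau aZ)Z$ has derivative $fZ'^2+(1+\tau^2/\bar\rho)Z^2>0$ and is nonpositive at $L$. So it is negative at $x_0$. It follows that $Z(x_0)\ne0$, that
\[
\Delta(\tau)=\Big(\frac{\bar E}{\bar\rho}+2a\tau-\frac{fZ'}{Z}\Big)(x_0+)
\]
is continuous on $[0,\infty)$, and that $\Delta(\tau)>(\bar E/\bar\rho+a\tau)(x_0+)$. At $\tau=0$ we have $Z=\phi$, so $\Delta(0)=\gamma$. If $\gamma<0$, then $\Delta$ has a positive zero $\tau$. For this $\tau$ the condition at $x_0$ holds, and $e^{\tau t}Z$ is a growing solution.

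For examples, fix a constant $b$ below the sonic density, and a supersonic state with $E=-2C$ at some point. Solve \eqref{steady} a short distance to the left of this point. At the point, jump to the corresponding subsonic density $\bar\rho_+(x_0)$, and solve to the right over a short distance $L-x_0<2C/\bar\rho_+(x_0)$. Take the values at the two ends as boundary data. By Lemma \ref{riccati}, $\delta_*<2C=-\bar E(x_0)$. \qed

\end{document}
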